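\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}
\usepackage{enumitem}
\usepackage{thmtools}
\usepackage{thm-restate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{A short proof of the Goldberg-Seymour formula\\ for oriented-colorings of multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
The $(g,h)$-oriented chromatic index of a multigraph is the least number of subgraphs into which its edges can be partitioned so that each subgraph has an orientation with indegrees bounded by $g$ and outdegrees bounded by $h$. Wdowinski showed that it equals the larger of a degree parameter and a density parameter, by combining an orientation theorem of Entringer and Tolman with K\"onig's edge-coloring theorem. We give a self-contained proof of about one page that uses no edge-coloring or matching theorem. The point is that the formula for one color already implies the formula for any number of colors, so a single path reversal argument both orients the multigraph and produces the color classes. In particular, K\"onig's theorem becomes a corollary of the formula instead of an ingredient of its proof.
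\end{abstract}

\section{Introduction}
Our terminology follows Diestel \cite{Di}. Multigraphs are finite and may have loops. A loop adds two to the degree of its vertex and, once oriented, adds one to both the indegree and the outdegree. We include $0$ in $\mathbb{N}$.

\subsection{f-colorings}

Let $G$ be a multigraph and let $f$ be a positive integer function on $V(G)$. Hakimi and Kariv \cite{HaKa} called an edge-coloring of $G$ an \textit{$f$-coloring} if each vertex $v$ has degree at most $f(v)$ in each color. Such a coloring needs at least
\begin{align*}
    \Delta_f(G) = \max_{v \in V(G)} \left\lceil \frac{d(v)}{f(v)} \right\rceil
\end{align*}
colors. They proved that this many suffice when $G$ is bipartite, which for $f=1$ is K\"onig's edge-coloring theorem \cite{Ko}, and also when every value of $f$ is even. In general, dense vertex sets are a second obstruction. Nakano, Nishizeki, and Saito \cite{NaNiSa} conjectured that these two obstructions determine the optimal number of colors up to an error of one, extending the Goldberg-Seymour Conjecture from proper edge-colorings to $f$-colorings.

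\subsection{Oriented-colorings}

Wdowinski \cite{Wd} found a variant of $f$-colorings for which degree and density give the exact answer. Let $g,h : V(G) \rightarrow \mathbb{N} \cup \{\infty\}$. An orientation of $G$, or of a subgraph of $G$, is a \textit{$(g,h)$-orientation} if $d^-(v) \le g(v)$ and $d^+(v) \le h(v)$ at each vertex $v$, where $d^-$ and $d^+$ denote indegree and outdegree. The \textit{$(g,h)$-oriented chromatic index} $\chi'_{(g,h)}(G)$ is the least $k$ for which $E(G)$ can be partitioned into $k$ color classes that each have a $(g,h)$-orientation. The pair $(g,h)$ is \textit{valid} for $G$ if
\begin{itemize}
    \item $g(v)+h(v) \ge 1$ for each vertex $v$, and
    \item $g(u)+g(v) \ge 1$ and $h(u)+h(v) \ge 1$ for each edge $uv$, loops included.
\end{itemize}

We assume that $G$ has an edge, since otherwise there is nothing to color. Following \cite{Wd}, we replace each infinite value of $g$ or $h$ by the maximum degree $\Delta(G)$. This affects neither validity nor $\chi'_{(g,h)}(G)$, so all functions below are finite.

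For $S \subseteq V(G)$, let $e(S)$ count the edges with all their ends in $S$, and let $g(S) = \sum_{v \in S} g(v)$, with the same notation for other functions. The degree and density parameters are
\begin{align*}
    \Delta_{(g,h)}(G) = \max_{v \in V(G)} \left\lceil \frac{d(v)}{g(v)+h(v)} \right\rceil,
    \qquad
    \mathcal{W}_{(g,h)}(G) = \max_{\substack{S \subseteq V(G),\\ g(S),h(S) \ge 1}} \left\lceil \frac{e(S)}{\min\{g(S),h(S)\}} \right\rceil.
\end{align*}
The main theorem of \cite{Wd} is the following.

\begin{restatable}[Wdowinski]{thm}{mainformula}\label{main}
Let $G$ be a multigraph and let $(g,h)$ be valid for $G$. Then
\begin{align*}
    \chi'_{(g,h)}(G) = \max\left\{\Delta_{(g,h)}(G), \mathcal{W}_{(g,h)}(G)\right\}.
\end{align*}
\end{restatable}

The proof in \cite{Wd} rests on two separate theorems. With $k$ denoting the right-hand side, a theorem of Entringer and Tolman \cite{EnTo} provides a $(kg,kh)$-orientation of $G$. The arcs are then distributed among several copies of each vertex to form a bipartite multigraph of maximum degree at most $k$, which is colored by K\"onig's theorem. The second step can be abbreviated by quoting a strengthening of K\"onig's theorem, either that of Hakimi and Kariv (as is done in \cite{Wd2} when $g=1$) or that of de Werra \cite{We}; see also Theorem 2.1 of Hasanvand \cite{Has1}. Each of these routes needs both an orientation theorem and an edge-coloring theorem, and we know of no earlier proof of another kind.

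The orientation theorem is the case $k=1$ of Theorem \ref{main}, so every proof must establish it. We will show that it is the only tool required. In Section \ref{proof}, we will prove it in one paragraph, with no special treatment of loops, and then obtain each color class by applying it again. No edge-coloring theorem, recoloring argument, or distribution of arcs among copies is left, and no outside result is quoted. In Section \ref{applications}, we will recover the theorems of K\"onig and of Hakimi and Kariv as corollaries.

\section{Proof of Theorem \ref{main}} \label{proof}

The proof consists of Lemma \ref{orient} and its consequence Lemma \ref{peel}. We keep from \cite{Wd} the plan of orienting first and coloring second. Our contribution is the observation that the first step also performs the second.

Lemma \ref{orient} is due to Entringer and Tolman \cite{EnTo} and, in an equivalent form, to Frank and Gy\'arf\'as \cite{FrGy}. It extends a theorem of Hakimi \cite{Ha}. The path reversal method is classical (see Frank \cite{Fr}) and is also used in \cite{Wd}. Applying it to complete orientations, instead of the partial ones used there, avoids the case analysis.

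\begin{lem}\label{orient}
Let $H$ be a multigraph and let $a,b : V(H) \rightarrow \mathbb{N}$ satisfy
\begin{enumerate}[label={(\arabic*)}]
    \item $d(v) \le a(v)+b(v)$ for each vertex $v$, and
    \item $e(S) \le \min\{a(S),b(S)\}$ for each vertex set $S$.
\end{enumerate}
Then $H$ has an $(a,b)$-orientation.
\end{lem}

\begin{proof}
In an orientation of $H$, call $\max\{0,\, d^-(v)-a(v),\, d^+(v)-b(v)\}$ the \textit{excess} of $v$. This is the distance from $d^-(v)$ to the interval $[d(v)-b(v),\,a(v)]$, which is nonempty by (1). Choose an orientation of least total excess, and suppose that some vertex $v$ has positive excess. By reversing all arcs and swapping $a$ with $b$ if necessary, we may assume that $d^-(v) > a(v)$. Let $S$ consist of $v$ and all vertices with a directed path to $v$. No arc enters $S$ from outside, so $d^-(S) = e(S) \le a(S)$ by (2). Hence some $u \in S$ has $d^-(u) < a(u)$. Reverse a directed path from $u$ to $v$. This lowers $d^-(v)$ by one, raises $d^-(u)$ by one, and changes no other indegree. The excess of $v$ drops, and the excess of $u$ does not grow because its indegree is still at most $a(u)$. This contradicts our choice.
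\end{proof}

To find a color class, we split every vertex in two, as in the usual proof of Petersen's 2-Factor Theorem (see \cite{Di}), and read an orientation of the resulting bipartite multigraph as a choice of edges. This way of reading an orientation is standard; see, for example, Lemma 3.2 of \cite{Has2}. The statement below also follows from a theorem of Hoffman \cite{Ho}, but Lemma \ref{orient} gives it directly.

\begin{lem}\label{peel}
For $k \ge 1$, the arcs of any $(kg,kh)$-orientation $D$ can be partitioned into a $(g,h)$-orientation $F$ and a $((k-1)g,(k-1)h)$-orientation $R$.
\end{lem}

\begin{proof}
Let $H$ have two vertices $v^+$ and $v^-$ for each vertex $v$ of $D$, and an edge $u^+v^-$ for each arc of $D$ from $u$ to $v$. Put
\begin{align*}
    a(v^-) = g(v), \qquad b(v^+) = h(v), \qquad b(v^-) = (k-1)g(v), \qquad a(v^+) = (k-1)h(v).
\end{align*}
Condition (1) of Lemma \ref{orient} holds, since $d_H(v^-) \le kg(v)$ and $d_H(v^+) \le kh(v)$. For condition (2), let $S = \{x^+ : x \in X\} \cup \{y^- : y \in Y\}$. The edges inside $S$ are the arcs of $D$ with tail in $X$ and head in $Y$, so
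\begin{align*}
    e_H(S) \le k\min\{h(X),g(Y)\}.
\end{align*}
The right-hand side is at most both $a(S) = (k-1)h(X)+g(Y)$ and $b(S) = h(X)+(k-1)g(Y)$. Thus $H$ has an $(a,b)$-orientation.

Let $F$ consist of the arcs of $D$ whose edge $u^+v^-$ is directed from $u^+$ to $v^-$, and let $R$ consist of the other arcs of $D$. Then $v^-$ has indegree $d_F^-(v)$ and outdegree $d_R^-(v)$, while $v^+$ has outdegree $d_F^+(v)$ and indegree $d_R^+(v)$. The four values of $a$ and $b$ are therefore exactly the four bounds required of $F$ and $R$.
\end{proof}

\mainformula*
\begin{proof}
A color class with a $(g,h)$-orientation has degree at most $g(v)+h(v)$ at $v$. Counting heads or tails shows that it has at most $\min\{g(S),h(S)\}$ edges inside $S$. So at least $k = \max\{\Delta_{(g,h)}(G), \mathcal{W}_{(g,h)}(G)\}$ colors are needed.

Conversely, the definition of $k$ gives conditions (1) and (2) for $G$ with $(a,b) = (kg,kh)$. The sets $S$ with $g(S)=0$ or $h(S)=0$ cause no difficulty, because validity forces $e(S)=0$ for them. By Lemma \ref{orient}, $G$ has a $(kg,kh)$-orientation. Applying Lemma \ref{peel} with $k, k-1, \ldots, 1$ in turn removes $k$ color classes, each with a $(g,h)$-orientation. What remains is a $(0,0)$-orientation, which has no arcs.
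\end{proof}

\section{Applications} \label{applications}

In \cite{Wd}, Theorem \ref{main} is used to rederive the two results of Hakimi and Kariv from the introduction, although K\"onig's theorem, a special case of one of them, has already been assumed at that point. With the proof above, the same derivation assumes nothing.

\begin{cor}[Hakimi, Kariv]\label{f-cor}
If $G$ is bipartite, or if every value of $f$ is even, then $G$ has an $f$-coloring with $\Delta_f(G)$ colors.
\end{cor}

\begin{proof}
Let $k = \Delta_f(G)$. If $G$ is bipartite with parts $X$ and $Y$, take $(g,h) = (0,f)$ on $X$ and $(g,h) = (f,0)$ on $Y$. Summing degrees over $S \cap X$ and over $S \cap Y$ gives $e(S) \le kh(S)$ and $e(S) \le kg(S)$. If $f$ is even, take $g = h = f/2$. Summing degrees over $S$ gives $2e(S) \le kf(S)$, and the same two inequalities follow. In both cases $(g,h)$ is valid and $g+h=f$, so $\mathcal{W}_{(g,h)}(G) \le k = \Delta_{(g,h)}(G)$. Theorem \ref{main} now gives $k$ color classes, each of degree at most $f(v)$ at every vertex $v$.
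\end{proof}

The bipartite case with $f=1$ is K\"onig's theorem, and the case of a $2k$-regular multigraph with $f=2$ is Petersen's theorem.

\begin{thebibliography}{99}

\bibitem{Di} R. Diestel, \textit{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{EnTo} R. C. Entringer and L. K. Tolman, Characterizations of graphs having orientations satisfying local degree restrictions, \textit{Czechoslovak Math. J.} 28 (1978), 108--119.

\bibitem{Fr} A. Frank, \textit{Connections in Combinatorial Optimization}, Oxford University Press, 2011.

\bibitem{FrGy} A. Frank and A. Gy\'arf\'as, How to orient the edges of a graph?, in \textit{Combinatorics (Keszthely, 1976)}, Colloq. Math. Soc. J\'anos Bolyai 18, North-Holland, 1978, 353--364.

\bibitem{Ha} S. L. Hakimi, On the degrees of the vertices of a directed graph, \textit{J. Franklin Inst.} 279 (1965), 290--308.

\bibitem{HaKa} S. L. Hakimi and O. Kariv, A generalization of edge-coloring in graphs, \textit{J. Graph Theory} 10 (1986), 139--154.

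\bibitem{Has1} M. Hasanvand, Equitable factorizations of edge-connected graphs, arXiv:1906.04325.

\bibitem{Has2} M. Hasanvand, A necessary and sufficient condition for the existence of $\{p,p+1,q-1,q\}$-orientations in simple graphs, arXiv:2205.10883.

\bibitem{Ho} A. J. Hoffman, Generalization of a theorem of K\"onig, \textit{J. Washington Acad. Sci.} 46 (1956), 211--212.

\bibitem{Ko} D. K\"onig, \"Uber Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre, \textit{Math. Ann.} 77 (1916), 453--465.

\bibitem{NaNiSa} S. Nakano, T. Nishizeki, and N. Saito, On the $f$-coloring of multigraphs, \textit{IEEE Trans. Circuits Systems} 35 (1988), 345--353.

\bibitem{Wd} R. Wdowinski, Orientation-based edge-colorings and linear arboricity of multigraphs, arXiv:2108.11816.

\bibitem{Wd2} R. Wdowinski, On an $f$-coloring generalization of linear arboricity of multigraphs, arXiv:2301.09933.

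\bibitem{We} D. de Werra, Equitable colorations of graphs, \textit{Rev. Fran\c{c}aise Informat. Recherche Op\'erationnelle} 5 (1971), 3--8.

\end{thebibliography}

\end{document}
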